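\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{QUANTUM CHIROTOPES, DEGREES OF FREEDOM}

\textbf{AND UNDECIDABILITY}

\bigskip

\textbf{Abstract}
\end{center}

We attach a chirotope to every full rank matrix of polynomials in canonical operators. In rank two, the case of angular momentum, only classical chirotopes appear. In rank three the canonical commutation relation already produces the non-Pappus matroid. For every rank $r\geq 3$, and even for uniform chirotopes, we prove three facts. The least number of degrees of freedom needed to produce a chirotope can take any value. This number has no computable bound in terms of the size of the chirotope. No algorithm decides whether a given chirotope is produced at all, or whether it is realizable over some ordered division ring.

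\bigskip

Pacs numbers: 02.10.Ox, 03.65.Fd, 03.65.Sq

\newpage

\noindent \textbf{1.- Introduction}

\smallskip

Nieto [1] observed that the angular momentum and the Jacobians of a $p$-brane are maximal minors of a matrix, so that their signs form a chirotope in the sense of oriented matroid theory [2]. He called such a family of minors a prechirotope and argued that, for the angular momentum, this structure survives quantization. He also asked which physical concept corresponds to matroids like the non-Pappus matroid, which has no real coordinates. Chirotopes have since been used in loop quantum gravity [3], scattering amplitudes [4] and positive geometry [5]. In these works the coordinates commute.

The central aim of this article is to find out what changes when they do not. To an $r\times n$ matrix of polynomials in $f$ canonical pairs we attach a chirotope, by means of the leading semiclassical terms of its noncommutative minors. We call it a \textit{quantum chirotope}, and we denote by $f(\chi )$ the least $f$ which produces $\chi $. The classical chirotopes, those realizable over the real numbers, are the ones with $f(\chi )=0$. In rank two there are no others. In rank three a single canonical pair gives the non-Pappus matroid, which provides an answer to the question in [1].

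Our main results concern \textit{uniform} chirotopes, that is, those which never vanish on distinct indices. For each fixed rank $r\geq 3$ we prove the following.

\smallskip

\textbf{(I)} \textit{No algorithm which stops on every uniform chirotope of rank $r$ can answer yes for all the quantum ones and no for all those realizable over no ordered division ring. In particular, both being quantum and being realizable over an ordered division ring are undecidable.}

\textbf{(II)} \textit{For every $f\geq 0$ there is a uniform quantum chirotope of rank $r$ with $f(\chi )=f$.}

\textbf{(III)} \textit{No computable function of $n$ bounds $f(\chi )$ for all uniform quantum chirotopes of rank $r$ on $n$ elements.}

\textbf{(IV)} \textit{If $r\geq 4$, there are at least $2^{n^{2}/16-O(n)}$ uniform quantum chirotopes of rank $r$ on $n$ elements. The fraction of them which are classical tends to zero.}

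\smallskip

Let us compare these statements with earlier work. By the theorems of Mn\"{e}v [6] and Shor [7], classical realizability in rank three is as hard as solving real polynomial systems, but it is decidable by Tarski's theorem. The failure of Pappus' theorem over noncommutative ordered division rings goes back to Hilbert [8]. The closest result to (I) that we know is due to K\"{u}hne, Pendavingh and Yashfe [9]. They proved that representability of unoriented matroids over division rings is undecidable, and they also encoded the Weyl relation in a matroid. Further undecidability theorems for unoriented matroids appear in [10]-[11]. These constructions involve no order, and they impose equations through dependent sets. A uniform chirotope imposes no equation at all, and its underlying matroid is representable over every infinite field.

Two ideas allow us to work without equations. First, strict inequalities can force a quantity to be infinitesimal, because a commutator of bounded elements is always infinitesimal. Approximate relations can then be used in deductions of any length. Second, we prove a lower bound on the number of degrees of freedom which requires only approximate commutation relations.

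In section 2 we review chirotopes with noncommuting entries. In section 3 we define quantum chirotopes, give examples and prove (IV). In section 4 we translate strict inequalities into uniform chirotopes. In section 5 we prove (II), and in section 6 we prove (I) and (III). Section 7 contains some final remarks.

\bigskip

\noindent \textbf{2.- Chirotopes with noncommuting entries: a brief introduction}

\smallskip

The material of this section is essentially known (see [12] for a general framework). We include it to fix conventions.

A chirotope of rank $r$ on $E=\{1,...,n\}$ is a completely antisymmetric map $\chi :E^{r}\rightarrow \{-1,0,1\}$, not identically zero, with the following property (see Ref. [2] section 3.5). Whenever $\chi ^{i_{1}...i_{r}}\chi ^{j_{1}...j_{r}}\neq 0$, there is an $a$ such that
\begin{equation}
\chi ^{i_{1}...i_{r}}\chi ^{j_{1}...j_{r}}=\chi ^{j_{a}i_{2}...i_{r}}\chi ^{j_{1}...j_{a-1}i_{1}j_{a+1}...j_{r}}.  \tag{1}
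\end{equation}

An ordered division ring $D$ is a division ring with a total order, invariant under translations, in which products of positive elements are positive. Its center contains the rationals, and one has $|ab|=|a||b|$ and $|a+b|\leq |a|+|b|$. Vectors are columns. Matrices act on them from the left and scalars from the right.

We use Dieudonn\'{e}'s determinant [13] in the following form. Every homomorphism $\varphi $ from the multiplicative group of $D$ to an abelian group determines a unique homomorphism $\det_{\varphi }$ on $GL(r,D)$ whose value on a triangular matrix is the product of the values of $\varphi $ on the diagonal. Adding a right multiple of one column to another leaves $\det_{\varphi }$ unchanged, and exchanging two columns multiplies it by $\varphi (-1)$. On singular matrices we set $\det_{\varphi }=0$. Taking for $\varphi $ the sign, we define
\begin{equation}
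\chi (\mathbf{v}^{1},...,\mathbf{v}^{r})=\det\nolimits_{\mathrm{sign}}(\mathbf{v}^{1}...\mathbf{v}^{r}).  \tag{2}
\end{equation}

The basic property of (2) is that, as a function of one column, it is the sign of a linear form:
\begin{equation}
\chi (\mathbf{v},\mathbf{v}^{2},...,\mathbf{v}^{r})=\mathrm{sign}\,\lambda (\mathbf{v}),\qquad \lambda (\mathbf{v})=\sum_{a}\lambda _{a}v_{a}.  \tag{3}
\end{equation}
If the fixed columns are dependent we take $\lambda =0$. Otherwise we complete them with a first column to a matrix $G$ of positive determinant sign, and take for $\lambda $ the first row of $G^{-1}$. Then $G^{-1}(\mathbf{v}\,\mathbf{v}^{2}...\mathbf{v}^{r})$ is triangular with diagonal $(\lambda (\mathbf{v}),1,...,1)$. In this case the kernel of $\lambda $ is the span of the fixed columns.

Now let $\mathbf{v}^{1},...,\mathbf{v}^{n}$ span $D^{r}$ and put $\chi ^{i_{1}...i_{r}}=\chi (\mathbf{v}^{i_{1}},...,\mathbf{v}^{i_{r}})$. One proves (1) as follows. A change of basis does not alter either side, so we may assume that $\mathbf{v}^{j_{a}}$ is the unit vector $\mathbf{e}_{a}$. Let $\lambda $ be the form (3) for the columns $i_{2},...,i_{r}$. The left side of (1) is the sign of $\sum_{a}\lambda _{a}v_{a}^{i_{1}}$, and the right side is the sign of its $a$-th term. Some term of a nonzero sum has the sign of the sum, as required. A chirotope obtained in this way is called realizable over $D$.

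We shall also need the following \textit{perturbation property}: any $n\geq r$ vectors of $D^{r}$ can be moved so that their chirotope becomes uniform, while all the nonzero signs are kept.

To see this we move the vectors one at a time. At step $i$, for each set of at most $r-1$ earlier vectors, choose a nonzero form vanishing on that set. A nonzero form vanishes on $\mathbf{d}=(1,s,...,s^{r-1})$ for at most $r-1$ integers $s$, so we can fix $s$ such that none of the chosen forms does. Replace $\mathbf{v}^{i}$ by $\mathbf{v}^{i}+\mathbf{d}\delta $ with $\delta >0$. A form $\mu $ with $\mu (\mathbf{v}^{i})\neq 0$ keeps its sign if
\begin{equation}
|\mu (\mathbf{d})|\,\delta <|\mu (\mathbf{v}^{i})|.  \tag{4}
\end{equation}
By (3), all small enough $\delta \in D$ therefore preserve the nonzero signs. Each chosen form vanishes on the new vector for only one value of $\delta $, which we avoid. After the last step any $r$ of the vectors are independent.

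\bigskip

\noindent \textbf{3.- Chirotopes in quantum mechanics}

\smallskip

Let $W_{f}$ be the real algebra generated by a central parameter $\hbar $ and by $x_{1},...,x_{f},P_{1},...,P_{f}$, with
\begin{equation}
\lbrack P_{k},x_{l}]=\hbar \delta _{kl},\qquad \lbrack x_{k},x_{l}]=[P_{k},P_{l}]=0.  \tag{5}
\end{equation}
One may think of $P_{k}=\hbar \,\partial /\partial x_{k}=i\hat{p}_{k}$, or of $x_{k}$ and $P_{k}$ as creation and annihilation operators. Writing the $x$'s to the left of the $P$'s, every nonzero operator takes the form
\begin{equation}
A=\hbar ^{\nu (A)}\left( \sigma _{A}(x,P)+O(\hbar )\right) .  \tag{6}
\end{equation}
The nonzero polynomial $\sigma _{A}(x,p)$ on phase space is the leading symbol, and $\nu (A)$ is the order in $\hbar $. We put $\nu (0)=\infty $.

In a product the orders add and the symbols multiply. In a sum the term of lower order gives the symbol. If the orders are equal the symbols add, unless they cancel, in which case the order increases. The algebra $W_{f}$ is a Noetherian domain, so it has a division ring of fractions $D_{f}$, in which finitely many elements always have a common right denominator. Using such denominators, $\nu $, $\sigma $ and the above rules extend to $D_{f}$, with symbols in the field $\mathbb{R}(x,p)$. In particular
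\begin{equation}
\mathcal{O}=\{A\in D_{f}:\nu (A)\geq 0\}\text{ is a ring, and }\mathcal{O}/\hbar \mathcal{O}=\mathbb{R}(x,p).  \tag{7}
\end{equation}
We write $\bar{A}$ for the class of $A\in \mathcal{O}$, which is its classical limit.

Call a polynomial positive when its lexicographically lowest monomial has positive coefficient. This orders $\mathbb{R}(x,p)$. Declaring $A>0$ when $\sigma _{A}>0$ makes $D_{f}$ an ordered division ring (orderings of the Weyl algebra are studied in [14]). The rule for sums gives
\begin{equation}
\nu (A)>\nu (B)\quad \Longrightarrow \quad |A|<|B|.  \tag{8}
\end{equation}
Moreover, $|A|<1$ for every $A\in W_{f}$ whose classical limit vanishes at the origin.

Let $v_{a}^{i}$ be an $r\times n$ matrix over $W_{f}$, of rank $r$ over $D_{f}$. We define its \textit{quantum prechirotope} by
\begin{equation}
\Sigma ^{i_{1}...i_{r}}=\det\nolimits_{\varphi }(\mathbf{v}^{i_{1}}...\mathbf{v}^{i_{r}}),\qquad \varphi (A)=\hbar ^{\nu (A)}\sigma _{A}.  \tag{9}
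\end{equation}
This is the semiclassical version of the determinant of Sato and Kashiwara [15]. If the ordinary minor of the classical limit is not identically zero, then it equals (9), because Gaussian elimination can be done with pivots of order zero. Thus (9) extends the prechirotope of [1].

Choose a real point $\zeta $ of phase space at which every nonzero component of (9) is regular and nonzero. With $\hbar >0$, the \textit{quantum chirotope} at $\zeta $ is
\begin{equation}
\chi ^{i_{1}...i_{r}}=\mathrm{sign}\,\Sigma ^{i_{1}...i_{r}}(\zeta ).  \tag{10}
\end{equation}

The maps (10) are exactly the chirotopes realizable over $D_{f}$. Indeed, translations of $x$ and $P$ are automorphisms of (5), so we may take $\zeta =0$, and then (10) coincides with (2). Conversely, given a realization over $D_{f}$, we clear the denominators of each column by a positive right factor. The finitely many functions (9) then take their lexicographic signs at $\zeta =(\epsilon ^{N^{2f}},...,\epsilon ^{N^{2}},\epsilon ^{N})$, for $N$ large and $\epsilon >0$ small. For $f=0$ we can substitute a small positive number for $\hbar $, so $f(\chi )=0$ means that $\chi $ is classical.

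Let us look at three examples. For $v_{1}^{i}=x_{i}$ and $v_{2}^{i}=P_{i}$, formula (9) gives the angular momentum $x_{i}p_{j}-x_{j}p_{i}$. Every chirotope of rank at most two is realizable over the reals (see Ref. [2] chapter 8). Hence in rank two no choice of operators leads beyond the classical chirotopes, and the condition $r\geq 3$ in (I)-(III) is necessary.

In rank three consider the columns
\begin{equation}
\mathbf{a}(\alpha )=(1,-\alpha ,0),\quad \mathbf{b}(\beta )=(0,1,-\beta ),\quad \mathbf{c}(\gamma )=(1,0,-\gamma ).  \tag{11}
\end{equation}
Since $\mathbf{c}-\mathbf{a}-\mathbf{b}\alpha =\mathbf{e}_{3}(\beta \alpha -\gamma )$, they are dependent exactly when $\gamma =\beta \alpha $. Take $f=1$ and the nine columns given by
\begin{equation}
(\alpha _{1},\alpha _{2},\alpha _{3})=(\beta _{1},\beta _{2},\beta _{3})=(1,x,P),\qquad (\gamma _{1},\gamma _{2},\gamma _{3})=(xP,P,x).  \tag{12}
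\end{equation}
Each of the three families spans a coordinate plane which contains no member of the other two. The triple $\mathbf{a}_{i},\mathbf{b}_{j},\mathbf{c}_{k}$ is dependent precisely when $(i,j,k)$ is a permutation of $(1,2,3)$ other than $(2,3,1)$. For this last triple we find
\begin{equation}
\Sigma =\varphi (Px-xP)=\hbar .  \tag{13}
\end{equation}
We have obtained eight of the nine lines of the Pappus configuration, that is, the non-Pappus matroid. This is Hilbert's mechanism, with the missing line measured by Planck's constant.

In rank four, any two operators $a$ and $b$ define the columns
\begin{equation}
\mathbf{v}^{1}=\mathbf{e}_{1}-\mathbf{e}_{2}a,\quad \mathbf{v}^{2}=\mathbf{e}_{2}-\mathbf{e}_{4}b,\quad \mathbf{v}^{3}=\mathbf{e}_{3}-\mathbf{e}_{4}a,\quad \mathbf{v}^{4}=\mathbf{e}_{1}-\mathbf{e}_{3}b.  \tag{14}
\end{equation}
Here $\mathbf{v}^{4}-\mathbf{v}^{1}-\mathbf{v}^{2}a+\mathbf{v}^{3}b=\mathbf{e}_{4}[b,a]$, so the sign of their determinant is the sign of $[b,a]$.

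This leads to (IV). Given any $m\times m$ matrix $s_{ij}=\pm 1$, set $a_{i}=x_{i}$ and $b_{j}=\sum_{k}s_{kj}P_{k}$, so that $[b_{j},a_{i}]=\hbar s_{ij}$. Each column in (14) involves only one operator. Hence $4m$ columns display all the $m^{2}$ signs $s_{ij}$, in fixed positions. For rank $r\geq 4$ we take $m=\lfloor (n-r+4)/4\rfloor $, adjoin $\mathbf{e}_{5},...,\mathbf{e}_{r}$, complete arbitrarily to $n$ columns and use the perturbation property. We get $2^{m^{2}}$ different uniform quantum chirotopes. On the other hand, for fixed $r$ there are only $2^{O(n\log n)}$ classical chirotopes [16]. This proves (IV).

\bigskip

\noindent \textbf{4.- Chirotopes and strict inequalities}

\smallskip

By a \textit{strict system} $S$ we mean a finite set of inequalities $F<G$, where $F$ and $G$ are polynomials with integer coefficients in noncommuting unknowns. In this section we establish the following \textit{translation property}.

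\smallskip

\textit{Given $r\geq 3$ and a strict system $S$, one can compute an integer $n$ and a finite list $\mathcal{L}(S)$ of uniform chirotopes of rank $r$ on $n$ elements such that, for every ordered division ring $D$, the system $S$ has a solution in $D$ if and only if some member of $\mathcal{L}(S)$ is realizable over $D$.}

\smallskip

The method is that of Mn\"{e}v [6] and Shor [7]: a von Staudt construction, followed by the replacement of each constructed point by a small cluster (see also Ref. [2] section 8.6). We use Hall's ternary operation [17], and a finite list as in [9]. We give the details in order to show that neither commutativity nor the Archimedean property is needed.

The first step is to write $S$ as a set of conditions on labelled vectors of $D^{3}$. We start with four labels subject to
\begin{equation}
\chi (X,Y,O)=\chi (U,Y,O)=\chi (X,U,O)=\chi (X,Y,U)=1.  \tag{15}
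\end{equation}
Then $U$ is a positive combination of $X,Y,O$. After positive rescalings and a change of basis of positive determinant sign, we have $X=\mathbf{e}_{1}$, $Y=\mathbf{e}_{2}$, $O=\mathbf{e}_{3}$ and $U=(1,1,1)$. We represent $a\in D$ by $\langle a\rangle =(a,a,1)$, so that $O=\langle 0\rangle $ and $U=\langle 1\rangle $. For each unknown we introduce a label $q$ with $\chi (O,U,q)=0$ and $\chi (X,Y,q)=1$. Up to a positive factor, this says that $q=\langle a\rangle $ for some $a$.

Write $\vee $ for the span of two vectors. Up to right scalar factors we have
\begin{equation}
\begin{array}{rcl}
(a,b,1) & = & \big(Y\vee \langle a\rangle \big)\cap \big(X\vee \langle b\rangle \big), \\[3pt]
(1,m,0) & = & \big(X\vee Y\big)\cap \big(O\vee (1,m,1)\big), \\[3pt]
(s,ms+c,1) & = & \big(Y\vee \langle s\rangle \big)\cap \big((0,c,1)\vee (1,m,0)\big), \\[3pt]
\langle b\rangle  & = & \big(O\vee U\big)\cap \big(X\vee (a,b,1)\big).
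\end{array}
\tag{16}
\end{equation}
In each row the two spans are distinct planes, whatever the values of the parameters. Each use of a row introduces a new label $q$ with two \textit{incidences}, that is, conditions $\chi (q^{\prime },q^{\prime \prime },q)=0$ where $q^{\prime }$ and $q^{\prime \prime }$ are earlier labels. We fix the sign of $q$ by the strict condition $\chi (q,Y,O)=1$ in the second row, and by $\chi (X,Y,q)=1$ in the others.

By means of (16) we construct $\langle ms+c\rangle $ from $\langle m\rangle $, $\langle s\rangle $ and $\langle c\rangle $. Hence we can construct the value of any polynomial with nonnegative integer coefficients. Moving terms across, we may assume that both sides of each inequality $F<G$ are of this kind. We construct separate labels for the two sides and impose $\chi (Y,\langle F\rangle ,\langle G\rangle )=1$. Column operations give
\begin{equation}
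\chi (Y,\langle a\rangle ,\langle b\rangle )=\mathrm{sign}(b-a).  \tag{17}
\end{equation}
Therefore every realization of our conditions gives a solution of $S$. Conversely, every solution gives a realization which is \textit{transversal}, meaning that the linear forms defining the incidences of each label are independent.

The second step is to remove the incidences. Let $q$ be the last label which has any, say $\lambda _{l}(q)=0$ for $1\leq l\leq k$, where $k$ is $1$ or $2$. This label occurs in no other incidence. Replace it by $2^{k}$ labels $q_{\epsilon }$, with $\epsilon \in \{1,-1\}^{k}$. Impose on each of them all the strict conditions which involved $q$, together with the new strict conditions
\begin{equation}
\mathrm{sign}\,\lambda _{l}(q_{\epsilon })=\epsilon _{l}.  \tag{18}
\end{equation}

Suppose the new conditions are realized. If $\lambda (q_{+})>0>\lambda (q_{-})$, then $\lambda $ vanishes on the positive combination $q_{+}\lambda (q_{+})^{-1}+q_{-}|\lambda (q_{-})|^{-1}$. Apply this to $\lambda _{k}$ and the pairs which differ only in $\epsilon _{k}$. If $k=2$, apply it again to $\lambda _{1}$ and the two resulting vectors. We get a positive combination $q$ of the $q_{\epsilon }$ which satisfies the incidences. By (3) it also satisfies the old strict conditions.

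Suppose instead that the old conditions have a transversal realization. Choose vectors $\mathbf{d}_{\epsilon }$ with $\lambda _{l}(\mathbf{d}_{\epsilon })=\epsilon _{l}$ and set $q_{\epsilon }=q+\mathbf{d}_{\epsilon }\delta $, with $\delta >0$ small as in (4). This is a transversal realization of the new conditions.

Repeating the replacement we arrive at a set of strict conditions alone, which can be realized in $D^{3}$ if and only if $S$ is solvable in $D$.

For $r>3$ we add $r-3$ labels and append them to every triple in these conditions. In a realization the added vectors are independent, so a change of basis of positive determinant sign takes them to $\mathbf{e}_{4},...,\mathbf{e}_{r}$. The conditions then reduce to the previous ones on the first three coordinates.

Finally, let $\mathcal{L}(S)$ consist of all the uniform chirotopes on the resulting labels which satisfy the conditions. This list is computable. A realization of any member realizes the conditions. By the perturbation property, a realization of the conditions can be moved to a realization of some member. This proves the translation property.

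\bigskip

\noindent \textbf{5.- Chirotopes and degrees of freedom}

\smallskip

With $f$ degrees of freedom a matrix of Poisson brackets has rank at most $2f$. At the quantum level, Gelfand and Kirillov [18] showed that Weyl division rings with different $f$ are not isomorphic. We need a statement which tolerates errors, and which applies even when all the Poisson brackets of the classical limits vanish.

\smallskip

\textit{Let $z_{1},...,z_{g},y_{1},...,y_{g}\in \mathcal{O}\subset D_{f}$ and let $k\geq 1$ be an integer. If}
\begin{equation}
\nu ([z_{j},y_{j}])\leq k\text{ for all }j,\qquad \nu ([z_{i},y_{j}])>gk\text{ for all }i<j,  \tag{19}
\end{equation}
\textit{then $g\leq 2f$.}

\smallskip

To prove this, define for $0\leq j\leq g$ and $M\geq 1$
\begin{equation}
\mathcal{O}_{j}(M)=\{y\in \mathcal{O}:\nu ([z_{i},y])\geq M\text{ for all }i\leq j\}.  \tag{20}
\end{equation}
By the Leibniz rule this is a real subalgebra. Since $[z,y^{-1}]=-y^{-1}[z,y]y^{-1}$, it contains the inverses of its elements of order zero. Its classical limit is therefore a field. Let $K_{j}$ be the classical limit of $\mathcal{O}_{j}(1+jk)$. Then
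\begin{equation}
\mathbb{R}(x,p)=K_{0}\supseteq K_{1}\supseteq ...\supseteq K_{g}\supseteq \mathbb{R}.  \tag{21}
\end{equation}
The transcendence degree of $K_{0}$ over $\mathbb{R}$ is $2f$. So it is enough to show that $K_{j-1}$ is never algebraic over $K_{j}$.

Assume that it is, and write $z=z_{j}$ and $M=1+(j-1)k$. We claim that for $0\leq s\leq k$
\begin{equation}
y\in \mathcal{O}_{j-1}(M+s)\quad \Longrightarrow \quad \nu ([z,y])\geq s+1.  \tag{22}
\end{equation}
For $s=0$ this holds because $\mathcal{O}/\hbar \mathcal{O}$ is commutative. Let $s\geq 1$, assume (22) for $s-1$, and take $y\in \mathcal{O}_{j-1}(M+s)$. Then $[z,y]=\hbar ^{s}e$ with $e\in \mathcal{O}$. Let $H(\xi )=\sum_{l}\bar{c}_{l}\xi ^{l}$ be the minimal polynomial of $\bar{y}\in K_{j-1}$ over $K_{j}$, with $c_{l}\in \mathcal{O}_{j}(M+k)$. We have
\begin{equation}
\sum_{l}c_{l}y^{l}=\hbar y^{\prime },\qquad y^{\prime }\in \mathcal{O}.  \tag{23}
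\end{equation}
The left side lies in $\mathcal{O}_{j-1}(M+s)$, so $y^{\prime }\in \mathcal{O}_{j-1}(M+s-1)$. By induction, $\nu ([z,\hbar y^{\prime }])\geq s+1$. On the other hand,
\begin{equation}
\lbrack z,\hbar y^{\prime }]=\sum_{l}[z,c_{l}]y^{l}+\hbar ^{s}\sum_{l}c_{l}\sum_{m=0}^{l-1}y^{m}\,e\,y^{l-1-m}.  \tag{24}
\end{equation}
The first sum has order at least $M+k\geq s+1$. Dividing (24) by $\hbar ^{s}$ and taking the classical limit we obtain $H^{\prime }(\bar{y})\bar{e}=0$. In characteristic zero $H^{\prime }(\bar{y})\neq 0$. Hence $\bar{e}=0$, which proves (22).

Now $M+k\leq 1+gk$, so the second condition in (19) gives $y_{j}\in \mathcal{O}_{j-1}(M+k)$. Then (22) gives $\nu ([z_{j},y_{j}])\geq k+1$, which contradicts the first condition. Therefore $g\leq 2f$.

We can now prove (II). The case $f=0$ is clear. For $f\geq 1$ put $g=2f$ and consider the strict system
\begin{equation}
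|z_{j}|<1,\quad |y_{j}|<1,\quad 0<t<[z_{j},y_{j}],\quad |[z_{i},y_{j}]|<t^{g+1}\ \ (i<j),  \tag{25}
\end{equation}
where $|F|<G$ stands for $-G<F<G$. It has the following solution in $D_{f}$:
\[
(z_{j})=(P_{1},...,P_{f},x_{1},...,x_{f}),\quad (y_{j})=(x_{1},...,x_{f},-P_{1},...,-P_{f}),\quad t=\hbar ^{2}.
\]
Consider any solution in $D_{f^{\prime }}$. By (8), the $z_{j}$ and $y_{j}$ lie in $\mathcal{O}$, and $k=\nu (t)$ satisfies $k\geq \nu ([z_{j},y_{j}])\geq 1$. Also $\nu ([z_{i},y_{j}])\geq (g+1)k$ for $i<j$. Thus (19) holds and $f^{\prime }\geq f$.

By the translation property, some uniform chirotope of rank $r$ is realizable over $D_{f}$ and over no $D_{f^{\prime }}$ with $f^{\prime }<f$. This is (II).

\bigskip

\noindent \textbf{6.- Chirotopes and counter machines}

\smallskip

A two-counter machine has finitely many states, among them a starting state $0$ and two halting states, \textit{yes} and \textit{no}. A configuration $K=(i,\alpha ,\beta )$ consists of a state and two nonnegative integers, the counters. Each non-halting state $i$ carries one instruction, which refers to a counter $c\in \{1,2\}$ and is of one of two types:

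(a) add one to counter $c$ and go to state $j$;

(b) if counter $c$ is zero go to state $j$; otherwise subtract one from it and go to state $l$.

The machine starts at $(0,0,0)$. It accepts if it reaches $(\mathit{yes},0,0)$ and rejects if it reaches the state \textit{no}. We consider only machines which empty their counters before entering \textit{yes}.

Minsky [19] showed that a Turing machine with a given input can be effectively converted into a two-counter machine with the same outcome. The existence of recursively inseparable pairs of recursively enumerable sets [20] then gives the fact we need: \textit{no algorithm which always stops can answer yes for all accepting machines and no for all rejecting ones.}

To each machine we attach a strict system. Its unknowns are $t$, $A_{1}$, $A_{2}$, $Z_{1}$, $Z_{2}$, $B$, $B^{\prime }$, $C$, $y$, $z$, and one $u_{i}$ for each state. We first list a finite set $\mathcal{R}$ of polynomials, which will be required to be small. It contains the commutators of $t$ with all the unknowns, together with
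\begin{equation}
\lbrack A_{1},A_{2}],\quad \lbrack A_{1},Z_{2}],\quad \lbrack Z_{1},A_{2}],\quad \lbrack Z_{1},Z_{2}],\quad u_{\mathit{no}}.  \tag{26}
\end{equation}
For each instruction it contains
\begin{equation}
\begin{array}{ll}
u_{i}-t[A_{c},u_{j}] & \text{in case (a),} \\[3pt]
\lbrack Z_{c},u_{i}]-t[Z_{c},u_{j}]\quad \text{and}\quad \lbrack A_{c},u_{i}]-tu_{l}\quad  & \text{in case (b).}
\end{array}
\tag{27}
\end{equation}
This part adapts the standard encoding of counter machines by algebraic relations (see [21]), with $t$ acting as a clock. The last part of $\mathcal{R}$ will force many degrees of freedom. It consists of
\begin{equation}
\begin{array}{c}
\lbrack B,C],\qquad \lbrack B^{\prime },C],\qquad \lbrack B-C,y], \\[3pt]
\lbrack B^{\prime },[B,y]]-ty,\qquad \lbrack z,B],\qquad \lbrack z,y]-t.
\end{array}
\tag{28}
\end{equation}
The use of commuting operators which act in the same way on one vector is borrowed from the theory of entangled states and quantum correlations (see for instance [22]).

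Put $w=[Z_{1},[Z_{2},u_{0}]]$. The system $S$ is
\begin{equation}
|q|<1\text{ for each unknown }q,\qquad 0<t<2[z,y],\qquad |R|<tw\text{ for each }R\in \mathcal{R}.  \tag{29}
\end{equation}

\smallskip

\textit{Consequences of the relations.} Let $I$ be the two-sided ideal generated by $\mathcal{R}$ in the ring of integer polynomials in the unknowns, and write $\equiv $ for congruence modulo $I$. Denote by $\hat{A}$ the operation $[A,\cdot \,]$, and set
\begin{equation}
w(i,\alpha ,\beta )=\hat{Z}_{1}\hat{A}_{1}^{\alpha }\hat{Z}_{2}\hat{A}_{2}^{\beta }u_{i}.  \tag{30}
\end{equation}
Modulo $I$ the unknown $t$ is central. By (26) and the Jacobi identity, the operations with index $1$ commute with those with index $2$. We may thus let the operations with index $c$ act first. Then (27) gives $w(K)\equiv t\,w(K^{\prime })$ whenever the machine goes from $K$ to $K^{\prime }$ in one step. If it is at $K_{T}$ after $T$ steps, we get
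\begin{equation}
w\equiv t^{T}w(K_{T}).  \tag{31}
\end{equation}
In particular $w\in I$ when the machine rejects.

Next put $y_{j}=\hat{B}^{j}y$ and $z_{i}=(-\hat{B}^{\prime })^{i}z$. We claim that
\begin{equation}
\lbrack z_{i},y_{j}]\equiv \delta _{ij}\,t^{i+1}\qquad \text{for }0\leq i\leq j.  \tag{32}
\end{equation}
By (28) we have $y_{j}\equiv \hat{C}^{j}y$. Hence, for $j\geq 1$,
\[
\hat{B}^{\prime }y_{j}\equiv \hat{C}^{j-1}\hat{B}^{\prime }\hat{B}y\equiv t\,y_{j-1}.
\]
Also $[z,y_{j}]\equiv \hat{B}^{j}[z,y]\equiv \hat{B}^{j}t$, which gives (32) for $i=0$. If (32) holds for $i$ and $j\geq i+1$, the Leibniz rule gives
\[
\lbrack z_{i+1},y_{j}]=[z_{i},\hat{B}^{\prime }y_{j}]-\hat{B}^{\prime }[z_{i},y_{j}]\equiv t\,[z_{i},y_{j-1}].
\]
This proves (32) by induction.

\smallskip

\textit{A rejecting machine gives no solution.} Suppose (29) holds in an ordered division ring. Then $w>0$. Every $F\in I$ is a finite sum of terms $\pm m_{1}Rm_{2}$, where $R\in \mathcal{R}$ and $m_{1},m_{2}$ are monomials. The monomials have absolute value at most one. Hence there is a positive integer $N_{F}$ such that
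\begin{equation}
|F|\leq N_{F}\,tw.  \tag{33}
\end{equation}
The size of $N_{F}$ does not matter, because $t$ is infinitesimal. Indeed, since $|z|<1$, for any positive integer $N$ there is a rational $\rho $ with $|z-\rho |\leq 1/N$, and so
\begin{equation}
t<2[z,y]=2[z-\rho ,y]\leq 4/N.  \tag{34}
\end{equation}
If the machine rejects we may take $F=w$ in (33). This gives $1\leq N_{w}t$, which contradicts (34). Thus, for a rejecting machine, $S$ has no solution in any ordered division ring.

\smallskip

\textit{An accepting machine gives a quantum solution.} Suppose the machine accepts after $T$ steps. Put $L=3T+6$ and take $(L+1)^{2}$ canonical pairs $x_{\alpha \beta },P_{\alpha \beta }$, with $0\leq \alpha ,\beta \leq L$. We agree that $x_{\alpha \beta }=0$ outside this range. For a real linear map $\Phi $ of the span of the $x_{\alpha \beta }$, define $Q(\Phi )=\sum \Phi (x_{\alpha \beta })P_{\alpha \beta }$. From (5) we have
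\begin{equation}
\lbrack Q(\Phi ),x_{\alpha \beta }]=\hbar \,\Phi (x_{\alpha \beta }),\qquad \lbrack Q(\Phi ),Q(\Psi )]=\hbar \,Q([\Phi ,\Psi ]).  \tag{35}
\end{equation}
We choose $t=\hbar ^{3}$ and
\begin{equation}
\begin{array}{ll}
A_{1}=Q(x_{\alpha \beta }\mapsto x_{\alpha -1,\beta }),\qquad  & Z_{1}=Q(x_{\alpha \beta }\mapsto \delta _{\alpha 0}x_{\alpha \beta }), \\[3pt]
A_{2}=Q(x_{\alpha \beta }\mapsto x_{\alpha ,\beta -1}), & Z_{2}=Q(x_{\alpha \beta }\mapsto \delta _{\beta 0}x_{\alpha \beta }).
\end{array}
\tag{36}
\end{equation}

Let $\tau (K)$ be the number of steps from $K$ to $(\mathit{yes},0,0)$, with $\tau (K)=\infty $ if that configuration is never reached. A step changes one counter by at most one, so $\tau (i,\alpha ,\beta )\geq \alpha +\beta $. Put $\Gamma (K)=t^{\tau (K)}$ if $\tau (K)\leq L$, and $\Gamma (K)=0$ otherwise. Then $\Gamma $ vanishes for $\alpha +\beta >L$, and
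\begin{equation}
u_{i}=\sum_{\alpha ,\beta }\hbar ^{-\alpha -\beta }\,\Gamma (i,\alpha ,\beta )\,x_{\alpha \beta }  \tag{37}
\end{equation}
belongs to $W_{f}$. With these choices all the polynomials (26) vanish.

Consider (27) for $c=1$, the case $c=2$ being symmetric. The three expressions are linear in the $x_{\alpha \beta }$, and their coefficients are respectively
\begin{equation}
\begin{array}{l}
\hbar ^{-\alpha -\beta }\big(\Gamma (i,\alpha ,\beta )-t\,\Gamma (j,\alpha +1,\beta )\big), \\[3pt]
\delta _{\alpha 0}\,\hbar ^{1-\beta }\big(\Gamma (i,0,\beta )-t\,\Gamma (j,0,\beta )\big), \\[3pt]
\hbar ^{-\alpha -\beta }\big(\Gamma (i,\alpha +1,\beta )-t\,\Gamma (l,\alpha ,\beta )\big).
\end{array}
\tag{38}
\end{equation}
Each bracket has the form $\Gamma (K)-t\Gamma (K^{\prime })$, where $K^{\prime }$ follows $K$. It vanishes unless $\tau (K^{\prime })=L$. In that case it equals $-t^{L+1}$, and $\alpha +\beta \leq L$. So all the polynomials (27) have order at least $L$.

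For the remaining unknowns we take $B^{\prime }=A_{1}$, $C=A_{2}$ and
\begin{equation}
B=\hbar \,Q(x_{\alpha \beta }\mapsto x_{\alpha +1,\beta }),\qquad y=\sum_{\alpha =0}^{L}\hbar ^{\alpha }x_{\alpha \alpha },\qquad z=\hbar ^{2}P_{00}.  \tag{39}
\end{equation}
The operators $B$ and $B^{\prime }$ commute with $C$, since they act on the other index. We have $[z,B]=0$ because $x_{00}$ does not occur in $B$, and $[z,y]=t$. Finally,
\begin{equation}
\lbrack B,y]=[C,y]=\sum_{\alpha =0}^{L-1}\hbar ^{\alpha +2}x_{\alpha +1,\alpha },\qquad \lbrack B^{\prime },[B,y]]-ty=-\hbar ^{L+3}x_{LL}.  \tag{40}
\end{equation}

Thus every $R\in \mathcal{R}$ has order at least $L=3T+6$. On the other hand, $tw=\hbar ^{3T+5}x_{00}$ is positive and has order $3T+5$. By (8) we get $|R|<tw$. The classical limit of each unknown vanishes at the origin, so its absolute value is less than one. We have found a solution of $S$ in $D_{f}$, with $f=(3T+7)^{2}$.

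\smallskip

\textit{A long run requires many degrees of freedom.} Suppose the machine runs for at least $T\geq 1$ steps, and consider any solution of $S$ in any $D_{f}$. By (8) all the unknowns lie in $\mathcal{O}$, and $\kappa =\nu (t)\geq \nu ([z,y])\geq 1$. By (33), the elements of $I$ have order at least $\kappa +\nu (w)$, which is larger than $\nu (w)$. Hence (31) implies $\nu (w)\geq T\kappa $. It follows that
\begin{equation}
\nu (F)\geq (T+1)\kappa \qquad \text{for all }F\in I.  \tag{41}
\end{equation}
Put $g=\lfloor \sqrt{T}\rfloor $ and $k=g\kappa $. For indices between $0$ and $g-1$, formulae (32) and (41) give
\[
\nu ([z_{j},y_{j}])=(j+1)\kappa \leq k,\qquad \nu ([z_{i},y_{j}])\geq (T+1)\kappa >gk\quad (i<j).
\]
These are the conditions (19). Therefore
\begin{equation}
\lfloor \sqrt{T}\rfloor \leq 2f.  \tag{42}
\end{equation}

\smallskip

We are ready to prove (I). From a machine we compute the list $\mathcal{L}(S)$ of section 4. If the machine accepts, some member of the list is quantum. If it rejects, no member is realizable over any ordered division ring. Suppose there were an algorithm as in (I). We could run it on the whole list and answer yes when it does so at least once. This would separate the accepting machines from the rejecting ones, which is impossible.

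To prove (III), suppose that $f(\chi )\leq \psi (n)$ for all uniform quantum chirotopes of rank $r$ on $n$ elements, with $\psi $ computable. Given a machine, compute the number $n$ attached to $\mathcal{L}(S)$. If the machine accepts, some member of the list is quantum, so $S$ has a solution in some $D_{f}$ with $f\leq \psi (n)$. By (42) the machine stops in fewer than $(2\psi (n)+1)^{2}$ steps. Running it for that many steps would decide whether it accepts, which is again impossible.

\bigskip

\noindent \textbf{7.- Final remarks}

\smallskip

We have seen that the chirotope axiom survives quantization in every rank, while real realizability is guaranteed to survive only up to rank two. In the language of [1], rank two is that of the angular momentum, of strings and of two time physics, and rank three is that of membranes. From rank three on, a finite table of nonzero signs can certify that the coordinates do not commute, and it can certify any prescribed number of degrees of freedom.

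There is a further contrast with the classical theory. A chirotope which is not realizable over the reals always has a finite certificate of this fact, a final polynomial (see Ref. [2] chapter 8). No such system of certificates, checkable by an algorithm, exists in the quantum case. Indeed, by (42) a machine which runs forever gives no solution in any $D_{f}$. So a machine fails to accept exactly when no member of $\mathcal{L}(S)$ is quantum. Certificates would allow us to enumerate the non-accepting machines, and hence to decide acceptance.

The physical scope of our definition should be kept in mind. The signs (10) are those of leading semiclassical symbols in the real form (5) of the commutation relations. They are not outcomes of measurements at a fixed value of $\hbar $. We have also allowed arbitrary polynomial operators, and we have not determined which chirotopes are selected by the equations of motion of a given brane or Matrix model.

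Finally, our proof of (I) uses an unbounded number of degrees of freedom. We do not know whether the uniform chirotopes with $f(\chi )\leq f$ can be recognized by an algorithm when $f\geq 1$ is fixed.

\end{document}
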